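\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bzero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
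\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Approximation Guarantees for Sparse Optimization\\ via Local Search along the Ridge Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the best approximation ratio that polynomially many oracle queries can achieve for sparse optimization under a matroid constraint. Let $\kappa$ be the restricted smoothness constant for two-coordinate changes divided by the restricted strong concavity constant. Fujii (2020) proved that local search achieves the ratio $1/\kappa^2$. Under the same assumptions, we show that local search with a gradually vanishing ridge penalty comes arbitrarily close to an explicit ratio $\rho(\kappa)$, which lies between $1/(\kappa+1/3)$ and $1/\kappa$. Conversely, beating $\rho(\kappa)$ requires exponentially many queries, even under a cardinality constraint. We also find the optimal ratio when strong concavity holds at a larger multiple of the sparsity level, improve on the greedy bound for large cardinality constraints, and show that the answer is $\Theta(1/(p\kappa))$ for $p$-matroid intersection and $p$-exchange systems unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
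\end{abstract}

\section{Introduction}

Sparse optimization asks for a vector that maximizes a concave objective among the vectors whose supports obey a combinatorial constraint. Feature selection and structure learning of graphical models are standard examples. Local search suits this problem well, because exchanging a few coordinates is an operation that respects matroids and many other constraints.

\citet{Fujii20} analyzed local search through a property of set functions called localizability. For a matroid of rank $s$, the resulting approximation ratio is $1/\kappa^2$, where $\kappa=M_{s,2}/m_{2s}$ is a restricted condition number (Definition~\ref{def:restricted}). Later work on weakly submodular functions gave further guarantees for matroids \citep{TW22,FQTWZ26}, but these too decay quadratically in the condition number, up to a logarithmic factor.

In this paper, we remove the quadratic loss and identify the optimal ratio. For $\kappa>1$, it is the unique root $\rho=\rho(\kappa)\in(0,1)$ of
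\begin{equation}\label{eq:intro}
 2(\kappa-1)\bigl(\rho+(1-\rho)\ln(1-\rho)\bigr)=\rho(1-\rho).
\end{equation}
For example, $\rho(2)\approx0.455$ and $\rho(10)\approx0.097$, while $1/\kappa^2$ equals $0.25$ and $0.01$.

The algorithm subtracts a large ridge penalty from the objective, finds a local optimum, lowers the penalty slightly, and repeats until the penalty is zero. Its analysis rests on a dichotomy. At each penalty level, a local optimum has either a large value or a large norm, and in the second case it gains a lot when the penalty is lowered. The hard instances are designed to make this analysis tight along the entire path.

\begin{table}[t]
\centering\small
\caption{Approximation ratios for sparse optimization, omitting arbitrarily small losses. Here $\kappa_t=M_{s,t}/m_{2s}$, $\gamma=m_{2s}/M_{s+1,1}$, and $\pi=p-1+1/q$. Previous bounds are due to \citet{Elenberg18} ($\dagger$), \citet{Fujii20} ($\ddagger$), and \citet{FQTWZ26} ($\S$). The last hardness result assumes $\mathsf{NP}\not\subseteq\mathsf{BPP}$; the others are unconditional.}
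\label{table}
\medskip
\begin{tabular}{lccc}
\toprule
Constraint & Previous & This paper & Hardness\\
\midrule
Matroid & $1/\kappa_2^2$ $^\ddagger$ & $\rho(\kappa_2)\ge\frac1{\kappa_2+1/3}$ & $\rho(\kappa_2)$\\[5pt]
Cardinality, $s\to\infty$ & $1-e^{-1/\kappa_1}$ $^\dagger$ & $\rho(\kappa_1)\ge\frac1{\kappa_1+1/3}$ & $\rho(\kappa_1)$\\[5pt]
Matroid, in terms of $\gamma$ & $1-\bigl(\frac{\gamma}{2-\gamma}\bigr)^{\gamma^2/(2-2\gamma)}$ $^\S$ & $\rho(\frac2\gamma-1)\ge\frac{3\gamma}{6-2\gamma}$ & $\rho(1/\gamma)$\\[5pt]
$p$-Intersection, $p$-exchange & $1/(\pi\kappa_t^2)$ $^\ddagger$ & $\rho_{\pi,1}(\kappa_t)\ge\frac1{\pi\kappa_t+1/3}$ & $O\bigl(\frac1{p\kappa_t}\bigr)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contribution.}
Table~\ref{table} compares the following results with earlier ones.
\begin{itemize}
\item For every matroid, a deterministic first-order algorithm achieves $(1-\eps)\rho(\kappa)$ under the assumptions of \citet{Fujii20} (Theorem~\ref{thm:matroid}).
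\item No algorithm with subexponentially many queries beats $\rho(\kappa)$ (Theorem~\ref{thm:hard}). In particular, the natural guess $1/\kappa$ is unattainable for every $\kappa>1$.
\item For every integer $\ell\ge1$, we determine the optimal ratio under strong concavity at sparsity level $(\ell+1)s$. It tends to $1/\kappa$ as $\ell\to\infty$ (Theorems~\ref{thm:order} and~\ref{thm:hard}).
\item For a cardinality constraint with $s\to\infty$, smoothness along single coordinates suffices, and the optimal ratio strictly exceeds the greedy guarantee (Theorem~\ref{thm:card}).
\item For $p$-matroid intersection and $p$-exchange systems, we obtain a ratio of order $1/(p\kappa)$ and show that this order is optimal (Theorems~\ref{thm:system} and~\ref{thm:pdm}).
\end{itemize}
Two gaps remain. For general matroids with only single-coordinate smoothness, our bounds differ by a factor of at most $2$. For $p$-matroid intersection and $p$-exchange systems, we do not determine the constant in front of $p$. Also, our hard objectives are not quadratic, so Theorem~\ref{thm:hard} does not exclude better algorithms for least squares.

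\subsection{Related Work}

\paragraph{Greedy algorithms and local search.}
\citet{DK11} and \citet{Elenberg18} proved the greedy bound in Table~\ref{table} through the submodularity ratio $\gamma$. The ratio $1-e^{-\gamma}$ is optimal for general weakly submodular functions \citep{HFWK19}, so our improvement must use the continuous objective. The closest work to ours is \citet{Fujii20}. We adopt its problem setting and its use of the exchange lemmas of \citet{LSV10} and \citet{FNSW11}, and our moves are modeled on its non-oblivious variant. That paper also analyzes modular approximation. The resulting bound involves the constant $M_{s,s}$, which can exceed $M_{s,2}$ by a factor of order $s$.

\paragraph{Weakly submodular maximization over matroids.}
\citet{CFK18} obtained the ratio $(1+1/\gamma)^{-2}$. \citet{TW22} improved it for regression, in particular to $\gamma^2/(1+\gamma^2)$. \citet{FQTWZ26} adapted the Poisson exchange process of \citet{GKSS26} and obtained the bound in Table~\ref{table}, which is $\Theta(\gamma^2\log(1/\gamma))$ as $\gamma\to0$. These results cover larger classes of set functions than ours. Our comparisons replace their parameters by the usual bounds in terms of concavity and smoothness.

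\paragraph{Regularization and continuation.}
Shrinkage is known to help when the output may be denser than the optimum. \citet{LB20} and \citet{AS21,AS22} used it to obtain a sparsity overhead linear in the condition number, and \citet{LMW26} gave a conditional lower bound for that setting. Our outputs must be exactly feasible. Decreasing a penalty with warm starts is a standard homotopy technique \citep{XZ13}. Relaxations of sparse ridge regression and their rounding are studied by \citet{PWE15} and \citet{YL26}.

\paragraph{Techniques from submodular maximization.}
Guiding local search by an auxiliary objective follows \citet{FW14}, and our use of a time-dependent objective was suggested by the Poisson exchange process. Section~\ref{sec:order} works with several copies of the ground set, as do \citet{BF24}, and uses a weighted form of swap rounding \citep{CVZ10}. Our lower bound hides a random optimal support inside a symmetric function, in the tradition of \citet{NW78} and \citet{Vondrak13}.

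\subsection{Organization}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:path} states the property of the ridge path behind all our guarantees. Section~\ref{sec:alg} presents the algorithms, Section~\ref{sec:hard} the hardness results, and Section~\ref{sec:app} two applications. All proofs are in the appendix.

\section{Problem Setting}\label{sec:setting}

\paragraph{Sparse optimization.}
Let $N=[n]$, let $\I\subseteq2^N$ be nonempty and closed under taking subsets, and let $s=\max_{X\in\I}|X|\ge1$. Given value and gradient oracles for a continuously differentiable $u\colon\R^n\to\R$ and an independence oracle for $\I$, we consider
\[
 \text{Maximize}\quad u(\bw)\qquad\text{subject to}\quad\supp(\bw)\in\I .
\]
Equivalently, we maximize $f(X)=\max_{\supp(\bw)\subseteq X}u(\bw)$ over $X\in\I$. We normalize $u(\bzero)=0$, since guarantees for $u-u(\bzero)$ carry over to $u$ whenever $u(\bzero)\ge0$. We write $\bw^*$ for an optimal solution and $\OPT=u(\bw^*)$. Arithmetic on real numbers is exact.

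\begin{definition}[Restricted strong concavity and smoothness]\label{def:restricted}
For $\Omega\subseteq\R^n\times\R^n$, the function $u$ is \emph{$m$-strongly concave} on $\Omega$ if the upper bound below holds for all $(\bx,\by)\in\Omega$, and \emph{$M$-smooth} on $\Omega$ if the lower bound does:
\[
 -\tfrac M2\|\by-\bx\|^2\le u(\by)-u(\bx)-\langle\nabla u(\bx),\by-\bx\rangle\le-\tfrac m2\|\by-\bx\|^2 .
\]
Let $\Omega_{k,t}$ be the set of pairs of $k$-sparse vectors with a $t$-sparse difference. We denote by $m_k>0$ any valid strong concavity constant on $\Omega_{k,k}$, and by $M_{k,t}$ any valid smoothness constant on $\Omega_{k,t}$.
\end{definition}

\paragraph{Constraints.}
Besides matroids, we consider intersections of $p$ matroids and $p$-exchange systems. The latter are the families in which, for all $X,Y\in\I$, one can assign to each $j\in Y\setminus X$ a set $\varphi(j)\subseteq X\setminus Y$ of size at most $p$ so that no element is used more than $p$ times and $(X\setminus\bigcup_{j\in Z}\varphi(j))\cup Z\in\I$ for all $Z\subseteq Y\setminus X$ \citep{FNSW11}.

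\paragraph{The ratio.}
For $x\in[0,1]$, define, by continuity at the endpoints,
\[
 h(x)=x+(1-x)\ln(1-x)=\sum_{j\ge2}\frac{x^j}{j(j-1)},\qquad
 \chi(x)=\frac{2h(x)}x-x=\sum_{j\ge2}\frac{2x^j}{j(j+1)} .
\]
For $\kappa,\pi\ge1$ and $\ell\in\{1,2,\dots,\infty\}$, let $\rho_{\pi,\ell}(\kappa)$ be the unique solution in $(0,1]$ of
\begin{equation}\label{eq:rho}
 \kappa\rho+\frac{\kappa-1}{\ell}\,\chi(\rho)=\frac1\pi .
\end{equation}
We set $\rho(\kappa)=\rho_{1,1}(\kappa)$, which agrees with \eqref{eq:intro}.

\begin{lemma}\label{lem:rho}
We have $\pi\kappa\le1/\rho_{\pi,\ell}(\kappa)\le\pi\kappa+1/(3\ell)$ and $\rho_{\pi,\ell}(\kappa)\ge\rho_{1,\ell}(\kappa)/\pi$. If $\kappa>1$ and $\ell<\infty$, then $1/(\pi\kappa^2)<\rho_{\pi,\ell}(\kappa)<1/(\pi\kappa)$.
\end{lemma}

\paragraph{Notations.}
All norms are Euclidean. The vector $\bw_X$ agrees with $\bw$ on $X$ and is zero elsewhere, and $\be_i$ is the $i$th unit vector. We write $X+i$ and $X-i$ for adding and deleting an element. The accuracy parameter of our algorithms is $\eps\in(0,1/12)$.

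\section{Local Optima along the Ridge Path}\label{sec:path}

Fix $0<m\le M$ and put $L=M-m$. For $\mu\ge0$, define
\[
 v(\bw)=u(\bw)+\tfrac m2\|\bw\|^2,\qquad u_\mu(\bw)=u(\bw)-\tfrac\mu2\|\bw\|^2 .
\]
Whenever $\mu$ is fixed, we abbreviate $K=M+\mu$ and $\lambda=m+\mu$. Thus $K=L+\lambda$ and $u_\mu=v-\frac\lambda2\|\cdot\|^2$. Where $u$ is $m$-strongly concave, $v$ is concave. Where $u$ is $M$-smooth, $v$ is $L$-smooth and $u_\mu$ is $K$-smooth.

The next definition records all that we need from a local optimum. For $\eps=0$, it says that rescaling $\bw$ does not help and that the gradient of $v$ on a competing support is small relative to $\|\bw\|$.

\begin{definition}[Balanced points]\label{def:balanced}
Let $Y\subseteq N$ and $\pi\ge1$. A vector $\bw$ with $u_\mu(\bw)\ge0$ is \emph{$\pi$-balanced at $\mu$ against $Y$} if $\bg=\nabla u_\mu(\bw)$ and $E=\eps\sqrt{2Ku_\mu(\bw)}$ satisfy
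\[
 |\langle\bg,\bw\rangle|\le E\|\bw\|\qquad\text{and}\qquad\|(\bg+\lambda\bw)_Y\|\le\sqrt\pi\,(K\|\bw\|+2E).
\]
\end{definition}

We use the penalties
\[
 \mu_k=M\bigl((1+\eps)^{T-k}-1\bigr)\quad(k=0,\dots,T),\qquad T=\lceil\log_{1+\eps}\eps^{-2}\rceil ,
\]
which decrease to $\mu_T=0$. Any sequence of balanced points that never loses value along this path ends at a good solution.

\begin{proposition}\label{prop:path}
Let $u$ be continuously differentiable with $u(\bzero)=0$, and let $\by$ satisfy $\supp(\by)\subseteq Y$ and $v(\by)>0$. Suppose that $\bw_1,\dots,\bw_T$ satisfy, for each $k$,
\begin{enumerate}
\item[(a)] $\bw_k$ is $\pi$-balanced at $\mu_k$ against $Y$;
\item[(b)] $u_{\mu_k}(\bw_k)\ge u_{\mu_k}(\bw_{k-1})$ if $k\ge2$;
\item[(c)] $v(\by)\le v(\bw_k)+\langle\nabla v(\bw_k),\by-\bw_k\rangle$.
\end{enumerate}
Put $A=v(\by)/(1+3\eps)$. Then for all $B\ge\pi\|\by\|^2$ and $\alpha\in[0,1]$,
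\[
 (1+\eps)\,u(\bw_T)\ge\alpha A-(1+\eps)B\Bigl(Lh(\alpha)+\frac m2\alpha^2\Bigr)-\frac{\eps^2A^2}{2BM}.
\]
\end{proposition}

To see where \eqref{eq:rho} comes from, take $\by=\bw^*$ and ignore $\eps$. If $\alpha$ solves $\pi(Lh(\alpha)+\frac m2\alpha^2)=\frac m2\alpha$, the right-hand side becomes $\alpha(v(\bw^*)-\frac m2\|\bw^*\|^2)=\alpha\OPT$. This equation for $\alpha$ is \eqref{eq:rho} with $\ell=1$.

\section{Local Search Algorithms}\label{sec:alg}

Algorithm~\ref{alg:main} maintains a set $X\in\I$ and a vector $\bw$ supported on $X$. It is parameterized by a neighborhood $\F(X)\subseteq\I$. With $\bg=\nabla u_\mu(\bw)$, it uses two kinds of moves.
\begin{itemize}
\item A \emph{coordinate move} at $i\in X$ adds $g_i/K$ to $w_i$. Its score is $g_i^2/(2K)$.
\item An \emph{exchange move} to $X'\in\F(X)$ sets $w_i=0$ for $i\in X\setminus X'$, sets $w_j=g_j/K$ for $j\in X'\setminus X$, and replaces $X$ by $X'$. Its score is
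\[
 \sum_{j\in X'\setminus X}\frac{g_j^2}{2K}-\sum_{i\in X\setminus X'}\Bigl(g_iw_i+\frac K2w_i^2\Bigr).
\]
\end{itemize}
If $u$ is $M$-smooth along a move, then the move increases $u_\mu$ by at least its score. An iteration needs one value and one gradient of $u$. The algorithm does not use $m$ and never evaluates $f$.

\begin{algorithm}[t]
\caption{Local search along the ridge path}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $X$ be a maximal member of $\I$ and let $\bw\gets\bzero$.
\FOR{$k=1,\dots,T$}
\STATE Let $\mu\gets\mu_k$ and $K\gets M+\mu$.
\WHILE{some move has score greater than $\eps^2u_\mu(\bw)/s$}
\STATE Perform a move with the largest score.
\ENDWHILE
\ENDFOR
\STATE \textbf{return} $(X,\bw)$.
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm for a Matroid Constraint}

Here $X$ is a base, and $\F(X)$ consists of the bases of the form $X-i+j$. An iteration makes $O(sn)$ independence queries.

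\begin{theorem}\label{thm:matroid}
Let $\I$ be a matroid of rank $s$, and let $M=M_{s,2}$ and $\kappa=M_{s,2}/m_{2s}$. Algorithm~\ref{alg:main} stops after $O(s\eps^{-2}\log(s\kappa/\eps))$ iterations, and its output satisfies
\[
 f(X)\ge u(\bw)\ge(1-12\eps)\,\rho(\kappa)\,\OPT\ge\frac{1-12\eps}{\kappa+1/3}\,\OPT .
\]
\end{theorem}

By Lemma~\ref{lem:rho}, $\rho(\kappa)>1/\kappa^2$ for every $\kappa>1$.

\subsection{Algorithm for $p$-Matroid Intersection and $p$-Exchange Systems}\label{sec:system}

Let $p\ge2$ and fix an integer $q\ge1$. Set $t=2q(p+1)$ for a $p$-matroid intersection and $t=pq+1$ for a $p$-exchange system. These numbers bound the sizes of the exchanges in Lemma~\ref{lem:exchange}. We take $\F(X)=\{X'\in\I:|X\triangle X'|\le t\}$, which has $n^{O(pq)}$ members.

\begin{theorem}\label{thm:system}
Let $\I$ be a $p$-matroid intersection or a $p$-exchange system. Let $M=M_{s,t}$, $\kappa=M_{s,t}/m_{2s}$, and $\pi=p-1+1/q$. Algorithm~\ref{alg:main} stops after $O(s\eps^{-2}\log(s\kappa/\eps))$ iterations, and its output satisfies
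\[
 u(\bw)\ge(1-12\eps)\,\rho_{\pi,1}(\kappa)\,\OPT\ge\frac{1-12\eps}{\pi\kappa+1/3}\,\OPT .
\]
\end{theorem}

If $s$ is unknown, any upper bound, such as $n$, can replace it in the stopping rule and the iteration count.

\subsection{Algorithm for a Cardinality Constraint}\label{sec:card}

When $\I=\{X:|X|\le s\}$, many elements can be deleted in exchange for the same new element. Averaging over them removes the need for two-coordinate smoothness.

Let $s\ge5$ and $r=\lceil\sqrt s\rceil$. We start from any $X$ of size $s-1$, keep the coordinate moves, and replace the exchange moves as follows. Choose $j\notin X$ with the largest $|g_j|$. Let $R$ consist of $j$ and the $r-1$ elements $i\in X$ with the smallest $|w_i|$, and put
\[
 \bw^+=\bw+\frac{g_j}K\be_j,\qquad\bz=\bw^++\frac1{r-1}\bw^+_R .
\]
For each $i\in R$, there is a move to $(X+j-i,\ \bz-z_i\be_i)$. Its score is the actual increase of $u_\mu$.

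\begin{theorem}\label{thm:card}
Let $M=M_{s,1}$ and $\kappa=M_{s,1}/m_{2s}$. Under a cardinality constraint, this variant stops after $O(s\eps^{-2}\log(s\kappa/\eps))$ iterations, and its output satisfies
\[
 u(\bw)\ge\frac{1-12\eps}{1+O(s^{-1/2})}\,\rho(\kappa)\,\OPT ,
\]
where the implied constant is absolute.
\end{theorem}

For comparison, the greedy guarantee satisfies $1-e^{-1/\kappa}\le1/(\kappa+1/2)<\rho(\kappa)$.

\subsection{Algorithm for Higher Sparsity Levels of Concavity}\label{sec:order}

If $u$ is concave on denser vectors, we can optimize an average of $\ell$ feasible vectors and round it afterwards. Let $\I$ be a matroid, and let $m=m_{(\ell+1)s}$ and $M=M_{\ell s,2}$. For $\bW=(\bW^1,\dots,\bW^\ell)\in(\R^n)^\ell$, define
\begin{equation}\label{eq:lift}
 \overline\bW=\frac1{\sqrt\ell}\sum_{r=1}^\ell\bW^r,\qquad
 \tilde u(\bW)=v(\overline\bW)-\frac12\Bigl(M-\frac L\ell\Bigr)\|\bW\|^2 .
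\end{equation}
We run Algorithm~\ref{alg:main} with parameter $M$ on $\tilde u$ and the direct sum of $\ell$ copies of the matroid. We then merge the $\ell$ bases into one by the deterministic procedure of Lemma~\ref{lem:round}.

\begin{theorem}\label{thm:order}
Let $\I$ be a matroid of rank $s$, let $\ell\ge1$ be an integer, and let $\kappa=M_{\ell s,2}/m_{(\ell+1)s}$. With $O(\ell s\eps^{-2}\log(\ell s\kappa/\eps))$ evaluations of $u$ and $\nabla u$, this algorithm finds a feasible $\bw$ with
\[
 u(\bw)\ge(1-12\eps)\,\rho_{1,\ell}(\kappa)\,\OPT\ge\frac{1-12\eps}{\kappa+1/(3\ell)}\,\OPT .
\]
\end{theorem}

In particular, if $u$ is $m$-strongly concave on all of $\R^n$ and $M$-smooth along all $2$-sparse directions, then the ratio $(1-O(\eps))\,m/M$ is achievable in polynomial time.

\section{Hardness of Approximation}\label{sec:hard}

Our lower bound allows strong queries. A \emph{query} returns either all derivatives of $u$ at an arbitrary point of $\R^n$, or the entire restriction of $u$ to a coordinate subspace of dimension at most $s$. The second kind includes evaluating $f$ on feasible sets.

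\begin{theorem}\label{thm:hard}
Fix $\kappa>1$, $\ell\in\{1,2,\dots,\infty\}$, an integer $t\ge1$, and $\eps>0$. There are $\nu>0$ and an integer $D$ such that, for all sufficiently large $s$ and $n=Ds$, some family of $C^\infty$ functions $u\colon\R^n\to\R$ with $u(\bzero)=0$ has the following properties.
\begin{enumerate}
\item[(i)] At every point, each member is $1$-strongly concave along all $(\ell+1)s$-sparse directions and $\kappa$-smooth along all $t$-sparse directions.
\item[(ii)] For every randomized algorithm that makes at most $2^{\nu s}$ queries and outputs a set $X$ with $|X|\le s$, some member has $\OPT>0$ and $\E[f(X)]\le(\rho_{1,\ell}(\kappa)+\eps)\OPT$ under the cardinality constraint.
\end{enumerate}
\end{theorem}

Thus the ratios in Theorems~\ref{thm:matroid} and~\ref{thm:order} are optimal, and so is the ratio in Theorem~\ref{thm:card} as $s\to\infty$.

The same construction shows that the losses due to $p$ and $\kappa$ multiply. The matchings of a $p$-partite $p$-uniform hypergraph, called $p$-dimensional matchings, form both a $p$-matroid intersection and a $p$-exchange system.

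\begin{theorem}\label{thm:pdm}
Fix $\kappa>1$, integers $p$ and $t$, and $\tau>0$. Suppose that a randomized polynomial-time algorithm, accessing $u$ through value and gradient oracles, has expected ratio $\tau/\kappa$ for every $p$-dimensional matching constraint and every $u$ that is $1$-strongly concave on $\R^n$ and $\kappa$-smooth along $t$-sparse directions. Then unweighted $p$-dimensional matching has a randomized polynomial-time $(\tau-\eps)$-approximation for every $\eps>0$.
\end{theorem}

\citet{LST25} proved that, for every $\eps>0$ and all sufficiently large $p$, unweighted $p$-dimensional matching has no $(12+\eps)/p$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPP}$. \citet{HM26} recently lowered $12$ to $4$. Under this assumption, Theorem~\ref{thm:system} is therefore optimal up to an absolute constant factor.

\section{Applications}\label{sec:app}

\subsection{Feature Selection for Sparse Regression}

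Guarantees based on the submodularity ratio involve smoothness along single coordinates. Theorem~\ref{thm:matroid} can be stated in the same terms.

\begin{corollary}\label{cor:gamma}
Let $\I$ be a matroid of rank $s$ and let $\gamma=m_{2s}/M_{s+1,1}$. Algorithm~\ref{alg:main} with $M=2M_{s+1,1}-m_{2s}$ achieves the ratio
\[
 (1-12\eps)\,\rho(2/\gamma-1)\ge(1-12\eps)\,\frac{3\gamma}{6-2\gamma}.
\]
\end{corollary}

Consider the $R^2$ objective $u(\bw)=1-\|\by-\bA\bw\|^2$, where $\by$ and the columns of $\bA$ are unit vectors. Then $\gamma$ is the smallest $2s$-sparse eigenvalue of $\bA^\top\bA$. For every $\gamma\in(0,1]$, the ratio $3\gamma/(6-2\gamma)$ exceeds the bounds of \citet{CFK18}, \citet{TW22}, and \citet{FQTWZ26}, evaluated at submodularity ratio $\gamma$ and upper submodularity ratio $1/\gamma$ (Appendix~\ref{app:gamma}). At $\gamma=0.1$ it is above $0.051$, while those bounds are below $0.017$.

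\subsection{Structure Learning of Graphical Models}

\citet{Fujii20} formulates the estimation of a bounded-degree graphical model as likelihood maximization under a $b$-matching constraint, which is a $2$-exchange system. With $q=1$ and $\kappa=M_{s,3}/m_{2s}$, Theorem~\ref{thm:system} raises the guarantee from $1/(2\kappa^2)$ to $\rho_{2,1}(\kappa)\ge1/(2\kappa+1/3)$.

\appendix
\section{Omitted Proofs}

We repeatedly use the identities
\begin{equation}\label{eq:h}
 h'(x)=-\ln(1-x),\qquad h''(x)=\frac1{1-x},\qquad h(x)+(1-x)h'(x)=x,
\end{equation}
and the bound $h(x)\ge x^2/2$. We also write
\[
 c_\ell(x)=\frac L\ell h(x)+\frac12\Bigl(M-\frac L\ell\Bigr)x^2 .
\]
For $\kappa=M/m$, multiplying \eqref{eq:rho} by $m\rho/2$ shows that $\rho=\rho_{\pi,\ell}(\kappa)$ satisfies
\begin{equation}\label{eq:c}
 c_\ell(\rho)=\frac{m\rho}{2\pi}.
\end{equation}
In the proofs of the algorithmic results we assume $\OPT>0$. Otherwise no move has a positive score and the claims are trivial.

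\subsection{Exchange Properties and Properties of the Ratio}

\begin{lemma}[{\citealp[Theorem 39.12 and Corollary 39.12a]{Schrijver}}]\label{lem:bases}
Let $X$ and $Y$ be bases of a matroid. For each $i\in X\setminus Y$, there is $j\in Y\setminus X$ such that both $X-i+j$ and $Y-j+i$ are bases. Moreover, there is a bijection $\phi\colon X\setminus Y\to Y\setminus X$ such that $X-i+\phi(i)$ is a base for all $i$.
\end{lemma}

\begin{lemma}[{\citealp{LSV10,FNSW11}; see also \citealp{Fel13,Fujii20}}]\label{lem:exchange}
Let $\I$ be a $p$-matroid intersection or a $p$-exchange system, let $q\ge1$, and let $X,Y\in\I$. There are an integer $\eta\ge1$ and a multiset $\calP$ of subsets of $X\triangle Y$ with the following properties.
\begin{enumerate}
\item Each $P\in\calP$ satisfies $X\triangle P\in\I$. For a $p$-matroid intersection, $|P\setminus X|\le2q$ and $|P\cap X|\le2pq$. For a $p$-exchange system, $|P\setminus X|\le q$ and $|P\cap X|\le pq-q+1$.
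\item Each element of $Y\setminus X$ lies in exactly $q\eta$ members of $\calP$.
\item Each element of $X\setminus Y$ lies in at most $(pq-q+1)\eta$ members of $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $F(x)=\kappa x+\frac{\kappa-1}\ell\chi(x)$. It is increasing and convex, with $F(0)=0$ and $F(1)\ge1$. Hence $\rho=\rho_{\pi,\ell}(\kappa)$ is well defined, and $F(x/\pi)\le F(x)/\pi$ gives $\rho\ge\rho_{1,\ell}(\kappa)/\pi$. Equation~\eqref{eq:rho} reads
\[
 \frac1\rho=\pi\kappa+\frac{\pi(\kappa-1)\chi(\rho)}{\ell\rho}.
\]
Thus $\pi\kappa\rho\le1$, with strict inequality if $\kappa>1$ and $\ell<\infty$. It follows that $\pi(\kappa-1)\rho\le1-\rho$. The coefficients of $\chi$ decrease from $1/3$, so $(1-\rho)\chi(\rho)\le\rho^2/3$. The last term in the display is therefore at most $1/(3\ell)$. Finally, if $\kappa>1$, then $\chi(x)\le x$ gives $F(x)\le(2\kappa-1)x<\kappa^2x$ for $x>0$, so $\rho>1/(\pi\kappa^2)$.
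\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}}

Fix $B\ge\pi\|\by\|^2$, which is positive because $v(\by)>0$. Define the benchmark
\[
 \Gamma(\mu)=\max_{0\le\alpha\le1}\Bigl\{\alpha A-B\Bigl(Lh(\alpha)+\frac\lambda2\alpha^2\Bigr)\Bigr\},
\]
and let $\alpha_\mu$ be the maximizer. Since $h(\alpha)\ge\alpha^2/2$,
\begin{equation}\label{eq:Gbound}
 0\le\Gamma(\mu)\le\frac{A^2}{2BK}.
\end{equation}
We claim that
\begin{equation}\label{eq:Gid}
 A-\Gamma(\mu)=B\Bigl(K\alpha_\mu-\frac\lambda2\alpha_\mu^2\Bigr).
\end{equation}
If $\alpha_\mu=1$, this follows from $h(1)=1$. Otherwise $\alpha=\alpha_\mu$ lies in $(0,1)$, because $A>0$. Then $A=B(Lh'(\alpha)+\lambda\alpha)$. Substituting this into $A-\Gamma(\mu)=(1-\alpha)A+B(Lh(\alpha)+\frac\lambda2\alpha^2)$ and using \eqref{eq:h} gives \eqref{eq:Gid}.

\paragraph{A small value forces a large norm.}
Put $G_k=u_{\mu_k}(\bw_k)$. We show that
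\begin{equation}\label{eq:dichotomy}
 G_k<\Gamma(\mu_k)\quad\Longrightarrow\quad\|\bw_k\|^2\ge B\alpha_{\mu_k}^2 .
\end{equation}
Drop the index $k$, and suppose that $G<\Gamma(\mu)$ and $\|\bw\|=a\sqrt B$ with $a<\alpha_\mu\le1$. We have $v(\bw)=G+\frac\lambda2\|\bw\|^2$ and $\nabla v(\bw)=\bg+\lambda\bw$. Conditions (a) and (c) give
\begin{align*}
 (1+3\eps)A=v(\by)
 &\le G-\frac\lambda2\|\bw\|^2-\langle\bg,\bw\rangle+\|(\bg+\lambda\bw)_Y\|\,\|\by\|\\
 &\le G+B\Bigl(Ka-\frac\lambda2a^2\Bigr)+3E\sqrt B .
\end{align*}
By \eqref{eq:Gbound}, $E^2B=2\eps^2KGB\le\eps^2A^2$. Since $\lambda\le K$, the function $a\mapsto Ka-\frac\lambda2a^2$ is increasing on $[0,1]$. Hence
\[
 A\le G+B\Bigl(Ka-\frac\lambda2a^2\Bigr)<\Gamma(\mu)+B\Bigl(K\alpha_\mu-\frac\lambda2\alpha_\mu^2\Bigr)=A,
\]
a contradiction.

\paragraph{Following the path.}
We prove by induction that
\begin{equation}\label{eq:induction}
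 (1+\eps)G_k\ge\Gamma(\mu_{k-1})-\Gamma(\mu_0)\qquad(k=1,\dots,T).
\end{equation}
For $k=1$ this says $G_1\ge0$. Let $1\le k<T$. By (b),
\[
 G_{k+1}\ge G_k+\tfrac12(\mu_k-\mu_{k+1})\|\bw_k\|^2 .
\]
If $G_k\ge\Gamma(\mu_k)$, then $G_{k+1}\ge\Gamma(\mu_k)\ge0$, which implies \eqref{eq:induction} for $k+1$. Otherwise we use \eqref{eq:dichotomy} and the identity $(1+\eps)(\mu_k-\mu_{k+1})=\mu_{k-1}-\mu_k$ to obtain
\[
 (1+\eps)G_{k+1}\ge\Gamma(\mu_{k-1})+\tfrac12(\mu_{k-1}-\mu_k)B\alpha_{\mu_k}^2-\Gamma(\mu_0)\ge\Gamma(\mu_k)-\Gamma(\mu_0).
\]
The last step tests $\alpha_{\mu_k}$ in the definition of $\Gamma(\mu_{k-1})$.

It remains to evaluate \eqref{eq:induction} at $k=T$, where $G_T=u(\bw_T)$. We have $\mu_{T-1}=\eps M$ and $\frac M2\alpha^2\le Lh(\alpha)+\frac m2\alpha^2$. Thus, for every $\alpha\in[0,1]$,
\[
 \Gamma(\mu_{T-1})\ge\alpha A-(1+\eps)B\Bigl(Lh(\alpha)+\frac m2\alpha^2\Bigr).
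\]
Also $M+\mu_0\ge M/\eps^2$, so \eqref{eq:Gbound} gives $\Gamma(\mu_0)\le\eps^2A^2/(2BM)$. \qed

\medskip
The next lemma converts the proposition into an approximation ratio. We allow general $\ell$ for later use. For $\ell=1$, its hypothesis is exactly the conclusion of Proposition~\ref{prop:path} with $\by=\bw^*$.

\begin{lemma}\label{lem:ratio}
Suppose that $u$ is $m$-strongly concave on $\Omega_{s,s}$, and let $A=v(\bw^*)/(1+3\eps)$. If a number $U$ satisfies
\[
 (1+\eps)U\ge\alpha A-(1+\eps)Bc_\ell(\alpha)-\frac{\eps^2A^2}{2BM}
\]
for all $B\ge\pi\|\bw^*\|^2$ and $\alpha\in[0,1]$, then $U\ge(1-12\eps)\rho_{\pi,\ell}(M/m)\OPT$.
\end{lemma}

\begin{proof}
Let $Q=\frac m2\|\bw^*\|^2$, so that $v(\bw^*)=\OPT+Q$. The gradient of $u$ at $\bw^*$ vanishes on $\supp(\bw^*)$. Strong concavity thus gives $0=u(\bzero)\le\OPT-Q$. Consequently,
\[
 \OPT+Q-6\eps\OPT\le A\le2\OPT .
\]
Take $\alpha=\rho=\rho_{\pi,\ell}(\kappa)$ with $\kappa=M/m$, and $B=2\pi(Q+\eps\OPT)/m$. By \eqref{eq:c},
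\[
 (1+\eps)Bc_\ell(\rho)=(1+\eps)\rho\,(Q+\eps\OPT)\le\rho\,(Q+3\eps\OPT).
\]
By Lemma~\ref{lem:rho}, $\eps^2A^2/(2BM)\le\eps\OPT/(\pi\kappa)\le\frac43\eps\rho\OPT$. Hence $(1+\eps)U\ge(1-11\eps)\rho\OPT$, which implies the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:matroid} and~\ref{thm:system}}\label{app:main}

Let $m=m_{2s}$. For a matroid, let $Y$ be a base containing $\supp(\bw^*)$ and put $\pi=q=\eta=1$. The pairs $\{i,\phi(i)\}$ of Lemma~\ref{lem:bases} then form a family $\calP$. In the other cases, let $Y=\supp(\bw^*)$ and take $\calP$ from Lemma~\ref{lem:exchange}.

In all cases, for any current set $X$, we obtain a multiset $\calP$ of subsets of $X\triangle Y$ with $X\triangle P\in\F(X)$. It covers each element of $Y\setminus X$ exactly $q\eta$ times and each element of $X\setminus Y$ at most $\pi q\eta$ times. After discarding the members that miss $Y\setminus X$, we also have $|\calP|\le q\eta s$.

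\paragraph{Number of iterations.}
Every move joins two $s$-sparse vectors and changes at most $2$ coordinates for a matroid, or at most $t$ in the other cases. It therefore increases $u_\mu$ by at least its score. Lowering $\mu$ does not decrease $u_\mu(\bw)$ either. So the current value $u_\mu(\bw)$ is nondecreasing, and it lies in $[0,\OPT]$.

At $\bw=\bzero$, each $j\in Y$ takes part in a move of score at least $g_j^2/(2K)$. Concavity gives $v(\bw^*)\le\langle\bg,\bw^*\rangle\le\|\bg_Y\|\|\bw^*\|$. The AM--GM inequality gives $v(\bw^*)^2\ge2m\OPT\|\bw^*\|^2$. Thus $\|\bg_Y\|^2\ge2m\OPT$. Since $M+\mu_1\le M/\eps^2$, the first move reaches a value of at least $\eps^2\OPT/(s\kappa)$. Each later move multiplies the value by at least $1+\eps^2/s$. Hence there are $O(s\eps^{-2}\log(s\kappa/\eps))$ moves, and there are only $T$ other iterations.

\paragraph{Each stage ends at a balanced point.}
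At the end of a stage, every score is at most $\eps^2u_\mu(\bw)/s=E^2/(2Ks)$. Summing over the coordinate moves gives $\|\bg_X\|\le E$, which implies the first condition of Definition~\ref{def:balanced}.

Put $\bz=\bg+K\bw$. Since $g_iw_i+\frac K2w_i^2=(z_i^2-g_i^2)/(2K)$, the move to $X\triangle P$ has score at least $(\|\bg_{P\setminus X}\|^2-\|\bz_{P\cap X}\|^2)/(2K)$. Summing over $\calP$ and dividing by $q\eta$ yields
\[
 \|\bg_{Y\setminus X}\|^2\le\pi\|\bz_{X\setminus Y}\|^2+E^2 .
\]
Because $\pi\ge1$ and $0\le\lambda\le K$, it follows that
\begin{align*}
 \|(\bg+\lambda\bw)_Y\|^2
 &\le E^2+\pi\sum_{i\in X}(|g_i|+K|w_i|)^2\\
 &\le E^2+\pi(E+K\|\bw\|)^2\le\pi(K\|\bw\|+2E)^2 .
\end{align*}

\paragraph{Conclusion.}
Let $\bw_k$ be the vector at the end of stage $k$. We have verified conditions (a) and (b) of Proposition~\ref{prop:path}. Condition (c) holds for $\by=\bw^*$ because $(\bw_k,\bw^*)\in\Omega_{2s,2s}$. Lemma~\ref{lem:ratio} with $\ell=1$ and Lemma~\ref{lem:rho} finish the proof. \qed

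\subsection{Proof of Theorem~\ref{thm:card}}

Let $m=m_{2s}$ and let $Y\supseteq\supp(\bw^*)$ have size $s$. All vectors below are $s$-sparse. Single-coordinate smoothness gives $u_\mu(\bw^+)\ge u_\mu(\bw)+g_j^2/(2K)$. Next, $\bz_R=\frac r{r-1}\bw^+_R$, so $\bz-\frac1r\bz_R=\bw^+$. Smoothness and then concavity at $\bz$ give
\begin{align*}
 \frac1r\sum_{i\in R}u_\mu(\bz-z_i\be_i)
 &\ge u_\mu(\bz)-\frac1r\langle\nabla u_\mu(\bz),\bz_R\rangle-\frac K{2r}\|\bz_R\|^2\\
 &\ge u_\mu(\bw^+)-\frac{K\theta}2\|\bw_R^+\|^2,
\end{align*}
where $\theta=r/(r-1)^2\le3/4$. Let $\omega^2$ be the mean of $w_i^2$ over $R-j$. Then $\|\bw_R^+\|^2=(r-1)\omega^2+g_j^2/K^2$, so some move has score at least
\begin{equation}\label{eq:cardscore}
 (1-\theta)\frac{g_j^2}{2K}-\frac K2\cdot\frac r{r-1}\,\omega^2 .
\end{equation}
At $\bw=\bzero$ this is at least $g_j^2/(8K)$. The iteration count of Appendix~\ref{app:main} therefore still applies, with a factor $4$ inside the logarithm.

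At the end of a stage, $\|\bg_X\|\le E$ as before, and \eqref{eq:cardscore} is at most $E^2/(2Ks)$. Hence
\[
 g_j^2\le\pi_0\Bigl(K^2\omega^2+\frac{E^2}s\Bigr),\qquad\text{where}\quad\pi_0=\frac r{(r-1)(1-\theta)} .
\]
We claim that $|Y\setminus X|\,\omega^2\le\|\bw_{X\setminus Y}\|^2+r\omega^2$. Note that $|Y\setminus X|=|X\setminus Y|+1$. The claim is clear if $|Y\setminus X|\le r$. Otherwise the mean of $w_i^2$ over $X\setminus Y$ is at least $\omega^2$, by the choice of $R$, and the claim follows again.

We also have $\omega^2\le\|\bw\|^2/(s-1)$. Put $\pi=\pi_0(1+\frac r{s-1})=1+O(s^{-1/2})$. By the choice of $j$,
\[
 \|\bg_{Y\setminus X}\|^2+\lambda^2\|\bw_{X\cap Y}\|^2\le\pi(K^2\|\bw\|^2+E^2).
\]
The triangle inequality now gives $\|(\bg+\lambda\bw)_Y\|\le\sqrt\pi(K\|\bw\|+E)+\|\bg_X\|$, so $\bw$ is $\pi$-balanced. Proposition~\ref{prop:path} and Lemmas~\ref{lem:ratio} and~\ref{lem:rho} give the theorem. \qed

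\subsection{Proof of Theorem~\ref{thm:order}}

\begin{lemma}\label{lem:round}
Suppose that each $\bW^r$ is supported on a base. With $O(\ell s)$ evaluations of $u$, one can find a vector $\bw$ supported on a base with $u(\bw)\ge\tilde u(\bW)$.
\end{lemma}

\begin{proof}
A \emph{token} $(i,x,\theta)$ consists of an element, a value, and a weight in $(0,1]$. The potential of a collection of tokens is
\[
 \Pi=v\Bigl(\sum\theta x\,\be_i\Bigr)-\frac12\sum\theta(M-L\theta)x^2 ,
\]
where both sums run over the tokens. Initially, each element $i$ of the $r$th base carries the token $(i,\sqrt\ell\,W_i^r,1/\ell)$, so $\Pi=\tilde u(\bW)$. We show how to merge two bases $X$ and $X'$, whose tokens have weights $\theta$ and $\theta'$, into one base with tokens of weight $\sigma=\theta+\theta'$, without decreasing $\Pi$. After $\ell-1$ merges, one base of weight $1$ remains, and its vector of values $\bw$ satisfies $\Pi=v(\bw)-\frac m2\|\bw\|^2=u(\bw)$.

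For $i\in X\cap X'$, replace $(i,x,\theta)$ and $(i,x',\theta')$ by $(i,\bar x,\sigma)$, where $\bar x=(\theta x+\theta'x')/\sigma$. The argument of $v$ is unchanged. The subtracted sum does not increase, since $\sigma\bar x^2\le\theta x^2+\theta'x'^2$ and $0<M-L\sigma\le M-L\max\{\theta,\theta'\}$.

While $X\ne X'$, choose $i\in X\setminus X'$ and $j\in X'\setminus X$ such that $X-i+j$ and $X'-j+i$ are bases (Lemma~\ref{lem:bases}). Let their tokens be $(i,x,\theta)$ and $(j,x',\theta')$, and put $\bd=x\be_i-x'\be_j$. Consider the following random step.
\begin{itemize}
\item With probability $\theta/\sigma$, replace both tokens by $(i,x,\sigma)$ and replace $X'$ by $X'-j+i$. The argument of $v$ changes by $\theta'\bd$.
\item With probability $\theta'/\sigma$, replace both tokens by $(j,x',\sigma)$ and replace $X$ by $X-i+j$. The argument of $v$ changes by $-\theta\bd$.
\end{itemize}
The change is $2$-sparse, has mean zero, and has expected squared norm $\theta\theta'(x^2+x'^2)$. The argument of $v$ is always $\ell s$-sparse. By $L$-smoothness, $v$ decreases in expectation by at most $\frac L2\theta\theta'(x^2+x'^2)$. The subtracted term decreases in expectation by
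\[
 \tfrac12\bigl[\theta(M-L\theta)x^2+\theta'(M-L\theta')x'^2-(M-L\sigma)(\theta x^2+\theta'x'^2)\bigr]=\tfrac L2\theta\theta'(x^2+x'^2).
\]
So one of the two outcomes does not decrease $\Pi$, and we choose it. Each step enlarges $X\cap X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $\tilde m=M-L/\ell$ and $\tilde v(\bW)=v(\overline\bW)$, so that $\tilde u=\tilde v-\frac{\tilde m}2\|\cdot\|^2$. A move in the direct sum changes at most two coordinates of a single block $\bW^r$. A change of norm $\delta$ in that block changes $\overline\bW$ by a $2$-sparse vector of norm $\delta/\sqrt\ell$, and $\overline\bW$ stays $\ell s$-sparse. Along every move, therefore, $\tilde v$ is $(L/\ell)$-smooth and $\tilde u$ is $M$-smooth.

Let $\by=(\bw^*,\dots,\bw^*)/\sqrt\ell$. Then $\overline\by=\bw^*$, $\|\by\|=\|\bw^*\|$, and $\tilde v(\by)=v(\bw^*)$. For every feasible $\bW$, the pair $(\overline\bW,\bw^*)$ lies in $\Omega_{(\ell+1)s,(\ell+1)s}$. Hence
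\[
 \tilde v(\by)\le\tilde v(\bW)+\langle\nabla\tilde v(\bW),\by-\bW\rangle .
\]
Moreover, $\tilde u(\bW)\le\OPT$ by Lemma~\ref{lem:round}. These are the only properties of the objective used in Appendix~\ref{app:main}. That argument, applied to a matroid of rank $\ell s$, gives the iteration count and shows that each stage ends at a $1$-balanced point.

Now apply Proposition~\ref{prop:path} to $\tilde u$ with parameters $(\tilde m,M)$. The expression $Lh(\alpha)+\frac m2\alpha^2$ there becomes $c_\ell(\alpha)$. Lemma~\ref{lem:ratio} gives $\tilde u(\bW)\ge(1-12\eps)\rho_{1,\ell}(\kappa)\OPT$ for the output $\bW$, and Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Choose rational numbers $1<m<M<\kappa$ so close to $1$ and $\kappa$, respectively, that $\rho:=\rho_{1,\ell}(M/m)\le\rho_{1,\ell}(\kappa)+\eps/2$. Note that $\rho<1$. Let $L=M-m$, and read $1/\ell=0$ if $\ell=\infty$. We will choose, in this order, a small $\delta>0$, a smaller $\eta\in(0,\delta]$, and large $D$ and $s$. Implied constants depend only on $m$, $M$, and $\ell$.

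\paragraph{Step 1: a function of one variable.}
Let $C=c_\ell'(\rho)$. The function $c_\ell$ is strictly convex with $c_\ell(0)=0$, so \eqref{eq:c} gives $C>c_\ell(\rho)/\rho=m/2$. For $a\in[0,\rho]$, define
\[
 \psi(a)=Ca-c_\ell(a)+\frac M2a^2=Ca-\frac L\ell\Bigl(h(a)-\frac{a^2}2\Bigr).
\]
By \eqref{eq:h} and \eqref{eq:c}, $\psi$ is concave and satisfies
\begin{equation}\label{eq:psi}
 \psi(a)+(1-a)\psi'(a)=C-\frac{La^2}{2\ell},\qquad\psi'(\rho)=M\rho,\qquad\psi(\rho)-\frac M2\rho^2=\rho\Bigl(C-\frac m2\Bigr).
\end{equation}
Let $\bar\psi(S)=\min_{a\in[0,\rho]}\{\psi(a)+\psi'(a)(S-a)\}$ for $S\in\R$. By concavity, the minimum is attained at the point of $[0,\rho]$ nearest to $S$. In particular, $\bar\psi(0)=0$. Taking $a=\rho$ and using \eqref{eq:psi} gives
\begin{equation}\label{eq:sound}
 \bar\psi(S)-\frac M2S^2\le\rho\Bigl(C-\frac m2\Bigr)\qquad(S\in\R).
\end{equation}

\paragraph{Step 2: a function of two variables.}
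Let $H(x)=\int_0^x\min\{\max\{y,0\},2\}\,dy$. This function is nonnegative, vanishes for $x\le0$, and equals $x^2/2$ on $[0,2]$. It is $2$-Lipschitz and has a $1$-Lipschitz derivative. Define
\begin{align*}
 \Psi_a(S,\beta)&=\psi(a)+\psi'(a)(S-a)+\frac L{1+a^2/\ell}\,H\Bigl(\Bigl(1+\frac a\ell\Bigr)\beta-\frac a\ell(S-a)\Bigr),\\
 \Psi(S,\beta)&=\min_{a\in[0,\rho]}\Psi_a(S,\beta).
\end{align*}
The functions $\Psi_a$ are uniformly Lipschitz, so $\Psi$ is Lipschitz. It has three further properties.

First,
\begin{equation}\label{eq:flat}
 \Psi(S,\beta)=\bar\psi(S)\qquad\text{whenever }\beta\le0 .
\end{equation}
Indeed, $H\ge0$ gives $\Psi\ge\bar\psi$. For the point $a\in[0,\rho]$ nearest to $S$, we have $a(S-a)\ge0$. The term with $H$ then vanishes, which gives equality.

Second, at $(1,1)$ the argument of $H$ is $1+a^2/\ell\le2$. By \eqref{eq:psi}, every $\Psi_a$ takes the same value there:
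\begin{equation}\label{eq:apex}
 \Psi(1,1)=C-\frac{La^2}{2\ell}+\frac L2\Bigl(1+\frac{a^2}\ell\Bigr)=C+\frac L2 .
\end{equation}

Third, define a seminorm on $\R^2$ by
\[
 \calN(\xi)=\max_{a\in[0,\rho]}\frac{|(1+a/\ell)\xi_2-(a/\ell)\xi_1|}{\sqrt{1+a^2/\ell}} .
\]
Each $\Psi_a$ satisfies $\Psi_a(x+\xi)+\Psi_a(x-\xi)-2\Psi_a(x)\le L\,\calN(\xi)^2$ for all $x,\xi\in\R^2$. Choosing the $a$ that attains the minimum at $x$ shows that $\Psi$ satisfies the same inequality.

Let $\Psi^\delta$ be the convolution of $\Psi$ with a standard radially symmetric mollifier supported on the disc of radius $\delta$. The third property passes to $\Psi^\delta$. Together with the Lipschitz bound, it gives, everywhere on $\R^2$,
\begin{equation}\label{eq:moll}
 \xi^\top\nabla^2\Psi^\delta\,\xi\le L\,\calN(\xi)^2,\quad
 \|\nabla^2\Psi^\delta\|=O(1/\delta),\quad
 \|\nabla\Psi^\delta\|=O(1),\quad
 |\Psi^\delta-\Psi|=O(\delta).
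\end{equation}
By \eqref{eq:flat}, for $\beta\le-\delta$ we have $\Psi^\delta(S,\beta)=\bar\psi^\delta(S)$, where $\bar\psi^\delta$ does not depend on $\beta$ and $|\bar\psi^\delta-\bar\psi|=O(\delta)$.

\paragraph{Step 3: the instances.}
Let $N=J\times[D]$, where $J$ is a finite set with a distinguished subset $J^*$ of size $s$. For the present theorem, $J=J^*=[s]$. Form a random set $X^*$ by picking one uniform element of $\{j\}\times[D]$ independently for each $j\in J^*$. Put
\[
 S(\bw)=\frac1{\sqrt s}\sum_{i\in N}w_i,\qquad\beta(\bw)=\frac1{\sqrt s}\sum_{i\in X^*}w_i,\qquad R(\bw)=\sqrt{1+\|\bw\|^2},
\]
and define
\begin{align*}
 u_{X^*}(\bw)&=\Psi^\delta\bigl(S(\bw),\,\beta(\bw)-\delta-\eta R(\bw)\bigr)-\tfrac M2\|\bw\|^2-\bar\psi^\delta(0),\\
 u_0(\bw)&=\bar\psi^\delta(S(\bw))-\tfrac M2\|\bw\|^2-\bar\psi^\delta(0).
\end{align*}
Both functions are smooth and vanish at $\bzero$. The function $u_0$ does not depend on $X^*$, and it agrees with $u_{X^*}$ on the open set $\{\bw:\beta(\bw)<\eta R(\bw)\}$.

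The vector $\mathbf 1_{X^*}/\sqrt s$ has $S=\beta=1$ and norm $1$. By \eqref{eq:apex} and \eqref{eq:moll}, the optimum for $u_{X^*}$ satisfies
\begin{equation}\label{eq:complete}
 \OPT\ge C-\frac m2-O(\delta).
\end{equation}
Every $s$-sparse vector has $\|\bw\|^2\ge S(\bw)^2$. By \eqref{eq:sound},
\begin{equation}\label{eq:sound2}
 u_0(\bw)\le\rho\Bigl(C-\frac m2\Bigr)+O(\delta)\qquad\text{for all $s$-sparse }\bw .
\end{equation}
We fix $\delta$ so small that the lower bound in \eqref{eq:complete} is positive and the bound in \eqref{eq:sound2} is at most $\rho+\eps/4$ times it.

\paragraph{Step 4: concavity and smoothness.}
Let $\bd$ be a unit vector. The first and second derivatives of $R$ along $\bd$ have absolute value at most $1$. By the chain rule and \eqref{eq:moll}, the second derivative of $u_{X^*}$ along $\bd$ at any point is
\[
 \xi^\top\nabla^2\Psi^\delta\,\xi-M+O(\eta),\qquad\text{where }\xi=\bigl(S(\bd),\,\beta(\bd)-\eta\,\partial_\bd R\bigr).
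\]
Suppose that $\bd$ is $(\ell+1)s$-sparse. For $a\in[0,\rho]$,
\[
 \Bigl(1+\frac a\ell\Bigr)\beta(\bd)-\frac a\ell S(\bd)=\frac1{\sqrt s}\Bigl(\sum_{i\in X^*}d_i-\frac a\ell\sum_{i\notin X^*}d_i\Bigr).
\]
Since $a/\ell\le1$, the coefficients on the support of $\bd$ have squared norm at most $(s+\ell s\cdot a^2/\ell^2)/s=1+a^2/\ell$. (For $\ell=\infty$, only the coefficients on $X^*$ are nonzero.) By Cauchy--Schwarz, $\calN(S(\bd),\beta(\bd))\le1$. As $\calN(0,1)\le2$, we get $\calN(\xi)\le1+2\eta$. The second derivative is therefore at most
\[
 L(1+2\eta)^2-M+O(\eta)=-m+O(\eta).
\]
Suppose instead that $\bd$ is $t$-sparse. Then $\|\xi\|\le2\sqrt{t/s}+\eta$, and the second derivative is at least
\[
 -M-O(\eta)-O\bigl((2\sqrt{t/s}+\eta)^2/\delta\bigr).
\]
Since $m>1$ and $M<\kappa$, property (i) holds once $\eta$ is small and $s$ is large.

\paragraph{Step 5: queries do not reveal $X^*$.}
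Let $D\ge32e/\eta^4$, and fix $Z\subseteq N$ with $|Z|\le4s/\eta^2$. The variable $|X^*\cap Z|$ is a sum of independent Bernoulli variables with mean at most $|Z|/D$. The Chernoff bound gives
\[
 \Pr\bigl[|X^*\cap Z|>\eta^2s/4\bigr]\le\Bigl(\frac{16e}{\eta^4D}\Bigr)^{\eta^2s/4}\le2^{-\eta^2s/4}.
\]
Call $Z$ \emph{good} if $|X^*\cap Z|\le\eta^2s/4$. If $Z$ is good, every $\bw$ supported on $Z$ has $\beta(\bw)\le\frac\eta2\|\bw\|$. So $u_{X^*}$ and $u_0$ agree on the corresponding subspace.

To a query point $\bw$, associate the set $Z=\{i:|w_i|>\eta\|\bw\|/(2\sqrt s)\}$, which has at most $4s/\eta^2$ elements. If it is good, the coordinates inside $Z$ and those outside $Z$ each contribute at most $\frac\eta2\|\bw\|$ to $\beta(\bw)$. Then $\beta(\bw)<\eta R(\bw)$, so $u_{X^*}$ and $u_0$ agree near $\bw$.

Fix the random bits of the algorithm and run it on $u_0$. Its queries and its output $X$ do not depend on $X^*$. Let $\nu=\eta^2/8$. With probability at least $1-(2^{\nu s}+1)2^{-2\nu s}$, the set $X$ and the sets associated with all queries are good. In that event, the run on $u_{X^*}$ is identical, and \eqref{eq:complete} and \eqref{eq:sound2} give $f(X)\le(\rho+\eps/4)\OPT$. In any event $f(X)\le\OPT$. For large $s$, the expectation of $f(X)/\OPT$ over $X^*$ and the random bits is thus at most $\rho+\eps/2$. Some choice of $X^*$ does no better than this average, which proves (ii). \qed

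\subsection{Proof of Theorem~\ref{thm:pdm}}

Consider a $p$-dimensional matching instance with $k$ edges. Instances with $k$ below a constant are solved by enumeration. Take $k$ disjoint copies of the instance, let $J$ be their edge set, and let $J^*$ be a maximum matching. Its size $s$ satisfies $s\ge k$, so $|J|\le s^2$. Replace each edge by $D$ parallel edges. This gives a $p$-dimensional matching constraint on $N=J\times[D]$ in which every choice of $X^*$ is feasible.

Apply the construction of Appendix~\ref{app:hard} with $\ell=\infty$. Then $\rho=m/M$, $C=m$, and $\bar\psi^\delta(S)=mS$. Replace each function $u$ by $s\,u(\bw/\sqrt s)$, which preserves the bounds on second derivatives. The function $u_0$ becomes
\[
 m\sum_{i\in N}w_i-\frac M2\|\bw\|^2 .
\]
It depends on neither $J^*$ nor $s$, so we can run the given algorithm on it in polynomial time. The output is a matching $X$, and its value for $u_0$ is $m^2|X|/(2M)$.

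For the rescaled $u_{X^*}$, \eqref{eq:complete} gives $\OPT\ge s(m/2-O(\delta))$. By Step~5, the two runs and the two values of $X$ agree except with probability $\mathrm{poly}(s)\,2^{-\Omega(s)}$. The guarantee of the algorithm on $u_{X^*}$ therefore implies
\[
 \frac\tau\kappa\le(1+O(\delta))\,\frac mM\cdot\frac{\E|X|}s+o(1).
\]
Choosing $m/M$ close to $1/\kappa$ and then $\delta$ small gives $\E|X|\ge(\tau-\eps/2)s$. The best of the $k$ copies inherits this ratio in expectation. Repeating the procedure yields a $(\tau-\eps)$-approximation with high probability. \qed

\subsection{Proof of Corollary~\ref{cor:gamma} and Comparison with Earlier Bounds}\label{app:gamma}

Let $m=m_{2s}$ and $L_1=M_{s+1,1}-m$. For $(\bx,\by)\in\Omega_{s,2}$, write $\by-\bx=\bd_1+\bd_2$, where $\bd_1$ and $\bd_2$ are $1$-sparse with disjoint supports. The point $\by$ is the midpoint of the $(s+1)$-sparse vectors $\bx+2\bd_1$ and $\bx+2\bd_2$. Concavity of $v$ at $\by$ and single-coordinate smoothness at $\bx$ give
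\[
 v(\by)\ge\tfrac12v(\bx+2\bd_1)+\tfrac12v(\bx+2\bd_2)\ge v(\bx)+\langle\nabla v(\bx),\by-\bx\rangle-L_1\|\by-\bx\|^2 .
\]
Hence $m+2L_1$ is a valid choice of $M_{s,2}$. Theorem~\ref{thm:matroid} applies with $\kappa=2/\gamma-1$. \qed

\medskip
For the comparison, put $x=1/\gamma\ge1$. The reciprocal of $3\gamma/(6-2\gamma)$ is $2x-2/3$. We check that each earlier bound has reciprocal at least $2x-1/2$, using the inequality $1/(1-e^{-y})\ge1/y+1/2$ for $y>0$.
\begin{itemize}
\item The bound of \citet{CFK18} and the first bound of \citet{TW22} have reciprocals $(1+x)^2$ and $1+x^2$. Both are at least $2x$.
\item The second bound of \citet{TW22} is $\gamma^2(1-e^{-\phi})/\phi$ with $\phi=\gamma^2+x-1$. Its reciprocal is at least $x^2(1+\phi/2)\ge x^2+1/2\ge2x-1/2$.
\item The bound of \citet{FQTWZ26} is $1-e^{-y}$ with $y=\ln(2x-1)/(2x(x-1))$, where $y=1$ at $x=1$. Since $\ln z\le(z-1)/\sqrt z$ for $z\ge1$, we have $1/y\ge x\sqrt{2x-1}\ge2x-1$. The reciprocal is again at least $2x-1/2$. Their two-parameter bound reduces to this one when the upper submodularity ratio is $1/\gamma$.
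\end{itemize}

\end{document}
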